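\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\mathrm{e}^{\psi}}
\newcommand{\emp}{\mathrm{e}^{-\psi}}
\DeclareMathOperator{\dv}{div}
\begin{document}

\title{Sharp Bounds on Charged Energy Extraction with Full Backreaction
in Maxwell and Euler--Heisenberg Type Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the energy that self-gravitating charged particles can extract from a
nonextremal spherical black hole. The particles have charge to mass ratio at
most $\kappa$. Their number, energies, collisions, and decays are arbitrary, and
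the spherically symmetric Einstein and electromagnetic equations are imposed
exactly. Maxwell and Euler--Heisenberg type fields are covered, with flat,
de Sitter, or anti-de Sitter asymptotics. We prove that removing charge forces
the horizon area to grow by a definite amount, so the Christodoulou--Ruffini
reversible limit cannot be approached. As the net discharge tends to zero, the
largest energy gain per unit charge tends to
$\Phi(r_*)-\sqrt{\cF(r_*)}/\kappa$, where $r_*$ is the radius of the innermost
circular orbit. This is strictly below the horizon potential, and we construct
self-gravitating solutions that approach it. The proof does not assume weak
backreaction: a new estimate shows that small growth of the horizon by itself
keeps the geometry inside $r_*$ close to its initial state. For
Reissner--Nordstr\"om black holes the sharp constant is given in closed form.
\end{abstract}

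\maketitle

\section{Introduction}\label{sec:intro}

Negative energy states allow a decaying particle to draw energy from a black
hole, through either its rotation \cite{Penrose} or its charge
\cite{DenardoRuffini}. The area theorem limits every such mechanism
\cite{Hawking}. For a static hole it allows an energy gain per unit charge equal
to the horizon potential $\Phi_+$, which is the value reached in the reversible
transformations of Christodoulou and Ruffini \cite{CR}.

The electric Penrose process has mostly been studied one decay at a time.
Tursunov \textit{et al.} treated weakly charged holes \cite{Tursunov},
Zaslavskii classified two-body decays and showed that the best splitting point
need not be the horizon \cite{Zaslavskii}, and Chen and Yang analyzed the escape
of the energetic fragment \cite{ChenYang}. The failure of isentropic absorption
for a single test particle was discussed in Ref.~\cite{Isentropic}. Pradhan,
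Ghaderi, and Zeyauddin \cite{PGZ} considered the Euler--Heisenberg type $f(R,T)$
metrics of Ref.~\cite{Liang}. They obtained a local bound whose envelope is set
by $\Phi_+$. It holds on a fixed background and is conditional on the existence
of a compatible split.

Backreaction has been included for prescribed protocols. Repetitive and
recursive schemes update the mass and charge after each test particle decay
\cite{ThirdLaw,Feiteira,Zou}. They find irreversible growth of the horizon, in
an amount that depends on the protocol. Collisions of two self-gravitating shells were bounded
by the irreducible mass in Ref.~\cite{Nakao}. We know of no bound stronger than
the area theorem that applies to all self-gravitating particle processes.

Here we prove such a bound in spherical symmetry. Let every particle obey
$|q|\le\kappa m$. Let $\cF_0$, $\Phi_0$, $r_+$, and $g_+>0$ be the metric
function, potential, horizon radius, and surface gravity of the initial hole.
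Let $r_*$ be the smallest radius at which one of these particles can orbit or
remain at rest, and define
\begin{equation}
 Y(r)=\Phi_0(r)-\frac{\sqrt{\cF_0(r)}}{\kappa},\qquad Y_*=Y(r_*),\qquad
 k_*=\frac{\Phi_+-Y_*}{r_+g_+}>0 .
 \label{eq:Y}
\end{equation}
Suppose that a process removes charge $\delta>0$ and energy $G$, and increases
the horizon radius by $\Delta$. We show that for each $k<k_*$ there is a length
$\Delta_0>0$, independent of the process, such that
\begin{equation}
 \boxed{\ \Delta\ge\min\{\Delta_0,\,k\delta\}.\ }
 \label{eq:main1}
\end{equation}
Moreover, with the supremum taken over all processes that remove charge $\delta$,
\begin{equation}
 \boxed{\ \lim_{\delta\to0^+}\ \sup\frac{G}{\delta}=Y_*<\Phi_+ ,\ }
 \label{eq:main2}
\end{equation}
and Eq.~\eqref{eq:main1} fails for every $k>k_*$. The bounds need no genericity
assumption. Their sharpness uses a sign condition at $r_*$, stated in
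Sec.~\ref{sec:dynamics}, which always holds for Reissner--Nordstr\"om (RN).

These statements do not follow from a probe calculation, even for small $\delta$.
A small net discharge may be the outcome of sending in and recovering an
arbitrarily large amount of matter, whose own field could support orbits far
below $r_*$. The main step is to show that this cannot happen without a definite
growth of the horizon.

Section~\ref{sec:background} specifies the backgrounds.
Section~\ref{sec:dynamics} derives a monotonic quantity for charged particles.
Section~\ref{sec:global} proves the bounds with backreaction, and
Sec.~\ref{sec:sharp} constructs solutions that approach them.
Section~\ref{sec:results} evaluates the results, Sec.~\ref{sec:validity}
discusses their scope, and Sec.~\ref{sec:conclusions} concludes. We use
geometrized Gaussian units.

\section{Electric background and causal structure}\label{sec:background}

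The static electric solutions of Einstein gravity with a cosmological constant
$\Lambda$ and a nonlinear electromagnetic field have the form
\begin{equation}
 \dd s^2=-\cF\dd t^2+\frac{\dd r^2}{\cF}+r^2\dd\Omega^2,\qquad
 \cF=1-\frac{2[M-U(r,Q)]}{r},\qquad \Phi=\partial_QU .
 \label{eq:static}
\end{equation}
Here $-\partial_rU/(4\pi r^2)$ is the sum of the electric and vacuum energy
densities. The proofs allow any smooth $U$. The choice
\begin{equation}
 U=\frac12\left(\frac{C_2Q^2}{r}+\frac{C_6Q^4}{r^5}+A_8r^3\right),
 \qquad C_2>0,\quad C_6\ge0,
 \label{eq:family}
\end{equation}
reproduces the metrics scanned in Ref.~\cite{PGZ}. It corresponds to
$\Lambda=-3A_8$ and the energy density $(C_2D^2+5C_6D^4)/8\pi$, with $D=Q/r^2$.
Reference~\cite{PGZ} pairs these metrics with a Coulomb potential. That pairing
is covered by the probe analysis of Sec.~\ref{sec:dynamics}, where $\cF$ and
$\Phi$ may be chosen independently. Once the geometry responds to the matter, we
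use the relation $\Phi=\partial_QU$ required by the Einstein equations.

We write
\begin{equation}
 N=\sqrt{\cF},\qquad g=\tfrac12\partial_r\cF,\qquad e=-\kappa\,\partial_r\Phi,
\end{equation}
with derivatives taken at fixed $M$ and $Q$. A subscript $0$ denotes the initial
solution. We assume $\cF_0(r_+)=0$, $g_+=g_0(r_+)>0$, and $e_0>0$, and that the
static exterior contains a photon sphere. The last condition holds for all signs
of $A_8$, because $\cF_0/r^2$ rises from zero at $r_+$ and eventually decreases.

\section{Charged-particle dynamics and local bounds}\label{sec:dynamics}

For a particle of mass $m\ge0$, charge $q$, Killing energy $E$, and tangential
momentum $\ell$, put
\begin{equation}
 y=q/\kappa,\qquad X=E-q\Phi,\qquad P=p^r,\qquad \mu^2=m^2+\ell^2 .
\end{equation}
The charge restriction reads $|y|\le m$. With a dot denoting the derivative
along the four momentum,
\begin{equation}
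 X^2-P^2=\cF\mu^2,\qquad \dot r=P,\qquad \dot X=eyP,\qquad
 \dot P=eyX-g\mu^2+\frac{\cF\ell^2}{r}.
 \label{eq:eom}
\end{equation}
We leave the fields in Eq.~\eqref{eq:eom} without subscripts, so that the algebra
below can be reused when they differ from their initial values.

\subsection{Innermost circular orbit}

At a turning point in the initial background, the largest possible value of
$\dot P/\mu^2$ is
\begin{equation}
 \cA(r)=\max_{0\le\alpha\le1}
 \left[\alpha e_0N_0+(1-\alpha^2)\frac{\cF_0}{r}\right]-g_0 ,
 \label{eq:A}
\end{equation}
where $\alpha=m/\mu$. For $r>r_+$ the maximization gives
\begin{equation}
 \cA=\bar a+\frac{e_0^2\cF_0}{4\bar a}-g_0,\qquad
 \bar a=\max\left\{\frac{\cF_0}{r},\frac{e_0N_0}{2}\right\}.
 \label{eq:Abar}
\end{equation}
We have $\cA(r_+)<0$, whereas $\cA>0$ at a photon sphere. The radius $r_*$ is the
first zero of $\cA$. On $[r_+,r_*]$ we have $g_0>0$, so $Y$ decreases strictly
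from $\Phi_+$ to $Y_*$.

For sharpness only, we assume:
\begin{quote}
(S) $\cA$ is positive at radii arbitrarily close to $r_*$.
\end{quote}
For the family \eqref{eq:family}, and inside the first photon sphere, $\cA>0$
means that $\kappa^2$ exceeds a piecewise rational function of $r$. Condition (S)
can fail only when $\kappa^2$ is a local minimum value of that function. This
excludes at most finitely many $\kappa$ for each background.

\subsection{A monotonic quantity}

Fix radii $r_+<r_s<r_1<r_2<r_*$. There is a smooth function $\nu>0$ on
$[r_+,r_2]$ such that
\begin{equation}
 a_0\equiv g_0-\tfrac12\nu\cF_0>\frac{\cF_0}{r},\qquad 2\nu a_0>e_0^2 .
 \label{eq:nu}
\end{equation}
At $r_+$ any large $\nu$ works. At any other radius, Eq.~\eqref{eq:Abar} and
$\cA<0$ show that it suffices to take $a_0$ slightly above $\bar a$. The
conditions are open and convex in $\nu$, so a partition of unity joins these
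choices.

Set $b=\exp(-\int_{r_+}^r\nu\,\dd r')$, $a=g-\nu\cF/2$, and
\begin{equation}
 \cS(X,y)=\frac\nu2X^2-eXy+ay^2,\qquad
 \cT=a(m^2-y^2)+\left(a-\frac{\cF}{r}\right)\ell^2 .
\end{equation}
By Eq.~\eqref{eq:nu}, $\cS$ is positive definite and $\cT\ge0$ whenever the fields
are close to their initial values. Equation~\eqref{eq:eom} gives
\begin{equation}
 (bP)^{\textstyle\cdot}=-b\left[\frac\nu2P^2+\cS(X,y)+\cT\right].
 \label{eq:bP}
\end{equation}

Now consider a reference particle with $y=-m$, released from rest at $r_s$ in the
initial background. It has $X/m=\Gamma$ and $P/m=-w$, where
\begin{equation}
 \Gamma=N_0(r_s)+\int_r^{r_s}e_0\,\dd r',\qquad w=\sqrt{\Gamma^2-\cF_0},\qquad
 ww'=-(e_0\Gamma+g_0)<0 .
 \label{eq:ref}
\end{equation}
For an arbitrary particle at $r\le r_s$, define
\begin{equation}
 W=b\,(\Gamma X+wP+\cF_0y).
 \label{eq:W}
\end{equation}
Using Eqs.~\eqref{eq:eom}, \eqref{eq:bP}, and \eqref{eq:ref}, together with
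$(b\cF_0)'=2ba_0$, we find
\begin{align}
 -\frac{\dot W}{b}={}&w[\cS(X,y)+\cT]+(e_0+\nu\Gamma)XP-(2a_0+e\Gamma)yP
 \nonumber\\
 &+\left(\frac\nu2\Gamma^2+e_0\Gamma+a_0\right)\frac{P^2}{w}.
\end{align}
The shifts $\tilde X=X+\Gamma P/w$ and $\tilde y=y-P/w$ complete the square:
\begin{align}
 -\frac{\dot W}{b}&=w[\cS(\tilde X,\tilde y)+\cT]+\cR,\label{eq:square}\\
 \cR&=-(e-e_0)P\tilde X+(a-a_0)\left(2P\tilde y+\frac{P^2}{w}\right).
 \nonumber
\end{align}

\subsection{Test particle benchmark}

On the fixed background $\cR=0$, so $W$ cannot increase along an orbit. It is
nonnegative, because $\Gamma X+wP\ge\cF_0\mu\ge\cF_0|y|$. It is also linear in the
four momentum and charge, so its sum is conserved in every collision or decay.

Consider any finite network of such events, with no symmetry, whose initial
particles come from $r>r_*$. The sum of $W$ over outward crossings of $r=r_s$ is
at most its sum over inward crossings. At that radius $W=bN_0[E-qY(r_s)]$.
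Particles that never return are captured, since Eq.~\eqref{eq:bP} excludes
trapped orbits. Hence $G\le Y(r_s)\delta$, and letting $r_s\to r_*$ gives
\begin{equation}
 G\le Y_*\,\delta\qquad\text{(test particles)}.
 \label{eq:probe}
\end{equation}

\section{Global bounds with backreaction}\label{sec:global}

\subsection{Field equations and admissible processes}

In ingoing coordinates the dynamical metric is
\begin{equation}
 \dd s^2=-\mathrm{e}^{2\psi}\cF\dd v^2+2\ep\dd v\,\dd r+r^2\dd\Omega^2 .
\end{equation}
The functions $\cF,\Phi,g,e$ are now evaluated at $M(v,r)$ and $Q(v,r)$. For a
particle put
\begin{equation}
 Z=\ep p^v,\qquad X=\cF Z-P,\qquad V=X-P .
\end{equation}
Then $Z,V\ge0$ and $ZV=\mu^2$. Wherever $\cF\ge0$ we also have
$|P|\le X$, $\cF Z\le2X$, and $\mu^2\le2XZ$.

Our only assumption on the matter is that its stress tensor and current are sums
over particles with $|y|\le m$:
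\begin{equation}
 4\pi r^2T^{\alpha\beta}=\av{p^\alpha p^\beta},\qquad
 4\pi r^2J^\alpha=\av{qp^\alpha}.
 \label{eq:matter}
\end{equation}
The brackets denote integration against a nonnegative measure at each event. No
transport equation is imposed. Vlasov and Boltzmann gases, dust mixtures, and
neutral radiation are included, with any local reactions that conserve four
momentum and charge.

The spherically symmetric field equations are
\begin{gather}
 \partial_rQ=\av{qZ},\qquad \partial_vQ=-\ep\av{qP},\qquad
 r\,\partial_r\psi=\av{Z^2},\nonumber\\
 \partial_rM-\Phi\,\partial_rQ=\av{XZ},\qquad
 \partial_vM-\Phi\,\partial_vQ=-\ep\av{XP},
 \label{eq:field}
\end{gather}
and the angular Einstein equation. By the Bianchi identity, the latter is
equivalent to the momentum balance
\begin{equation}
 \dv[Z]=\av{eyZ-gZ^2+\ell^2/r},
 \label{eq:divZ}
\end{equation}
where for any particle quantity $f$ we write
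\begin{equation}
 \dv[f]=\emp\left\{\partial_v\av{fZ}+\partial_r\bigl(\ep\av{fP}\bigr)\right\}.
\end{equation}
Equality of mixed derivatives in Eq.~\eqref{eq:field} gives $\dv[y]=0$ and
$\dv[X]=\av{eyP}$. Combining these with Eq.~\eqref{eq:divZ} and $P=\cF Z-X$ gives
\begin{equation}
 \dv[P]=\left\langle eyX-g\mu^2+\frac{\cF\ell^2}{r}\right\rangle-\frac{2\cD}{r},
 \qquad \cD=\av{Z^2}\av{P^2}-\av{ZP}^2\ge0 .
\end{equation}
The term quadratic in the matter therefore has a definite sign. If $f$ is a
linear combination of $X,P,y$ with coefficients depending on $r$, and the
coefficient of $P$ is nonnegative, then
\begin{equation}
 \dv[f]\le\av{\dot f},
 \label{eq:transfer}
\end{equation}
with $\dot f$ computed from Eq.~\eqref{eq:eom} using the local fields.

Fix any radius $R>r_*$ in the initial static exterior. A \emph{process} is a
solution with smooth fields and moments on $r_H(v)\le r\le R$, $v\in\mathbb R$,
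that has the following properties.
\begin{enumerate}
\item[(i)] The inner boundary is an outgoing light ray, $r_H'=\ep\cF/2$, and
$\cF\ge0$ throughout. Thus $r_H$ is the event horizon, and no trapped sphere lies
outside it.
\item[(ii)] Uniformly in $r$, $(M,Q)$ tends to $(M_0,Q_0)$ as $v\to-\infty$ and to
$(M_0-G,Q_0-\delta)$ as $v\to\infty$. In these limits $r_H$ tends to $r_+$ and to a
horizon radius $r_f=r_++\Delta<R$ of the final solution.
\item[(iii)] The region is empty at both ends: $\int\av{(X+Z)Z}\dd r\to0$ as
$v\to\pm\infty$.
\end{enumerate}
Any amount of matter may cross $r=R$ in either direction. Below, $c$ and $C$ are
positive constants that depend on $U$, the initial state, $\kappa$, and the
chosen radii, but not on the process.

The flux of $f$ through a portion of the horizon is
$\cJ[f]=\frac12\int\ep\av{fV}\dd v$. On $v_0\le v\le v_1$, $r_H\le r\le\rho$, the
divergence theorem reads
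\begin{equation}
 \left[\int\av{fZ}\dd r\right]_{v_0}^{v_1}+\cJ[f]
 +\int_{r=\rho}\ep\av{fP}\dd v=\iint\dv[f]\,\ep\dd v\,\dd r .
 \label{eq:stokes}
\end{equation}
By Eq.~\eqref{eq:field}, the fluxes of $q$ and $X$ through the horizon or an
ingoing ray are $\dd Q$ and $\dd M-\Phi\,\dd Q$.

\subsection{Control of the geometry by horizon growth}

We claim that there is $\Delta_1>0$ such that every process with
$\Delta\le\Delta_1$ satisfies
\begin{equation}
 |M-M_0|+|Q-Q_0|\le C\Delta\quad\text{for }r\le r_s,\qquad \cJ[X]\le C\Delta .
 \label{eq:control}
\end{equation}
We take $\Delta_1<r_s-r_+$ from the outset. The proof uses a radial momentum
multiplier, as in virial and Morawetz estimates for Vlasov matter
\cite{Calogero,ABJ}, and a redshift term in the sense of Ref.~\cite{DR}. The new
ingredient is a cutoff built from the solution, which selects the innermost part
of the matter however much lies outside it.

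\emph{Step 1: inequalities where the fields are weakly perturbed.}
Call an event with $r\le r_2$ \emph{good} if $|M-M_0|+|Q-Q_0|$ is below a small
fixed constant. We choose this constant so that at good events $g\ge c$,
$\cF\ge c$ when $r\ge r_s$, and the inequalities \eqref{eq:nu} hold uniformly for
the local fields. Equations~\eqref{eq:bP} and \eqref{eq:transfer} then give
$\dv[bP]\le-c_1b\av{X^2+\mu^2}$ for some $c_1>0$.

Let $H=X+\epsilon Z$, and write $\dv[H]=\Sigma_+-\Sigma_-$ for the decomposition
into positive and negative parts. Since $eyZ-gZ^2\le e^2\mu^2/4g$, we can fix
$\epsilon>0$ small and $K$ large so that at good events
\begin{equation}
 \Sigma_+\le\av{\tfrac12c_1\mu^2+KP^2}.
 \label{eq:source}
\end{equation}
The weight $B=b\,(r_2-r)\mathrm{e}^{-Kr}$ is decreasing and vanishes at $r_2$. At
good events it satisfies
\begin{equation}
 \dv[BP]+B\Sigma_+\le-\tfrac12c_1B\av{X^2+\mu^2}.
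 \label{eq:coercive}
\end{equation}

\emph{Step 2: the cutoff.}
Fix an early time $v_0$. The symbol $o(1)$ will refer to $v_0\to-\infty$ for the
given process. For $v\ge v_0$ define
\begin{equation}
 \sigma(v,r)=\cJ_{[v_0,v]}[H]+\int_{r_H(v)}^r\av{HZ}\dd r'
 +\int_{v_0}^v\int_{r_H(v')}^r\Sigma_-\ep\dd r'\dd v' .
\end{equation}
Differentiation gives
\begin{equation}
 \partial_r\sigma=\av{HZ}+\vartheta,\qquad
 \partial_v\sigma=-\ep\av{HP}+\int_{r_H}^r\Sigma_+\ep\dd r',
 \label{eq:dsigma}
\end{equation}
where $\vartheta=\int_{v_0}^v\Sigma_-\ep\dd v'\ge0$.

Follow the horizon from $v_0$ to $v$, and then the ray of constant $v$ out to $r$.
The flux of $H$ through this path is at most $\sigma$. Since $X\le H$ and
$\sqrt{2\epsilon}\,|y|\le H$, we can integrate first $\dd Q$ and then
$\dd M-\Phi\,\dd Q$ along it. For small $\sigma$ the result is
\begin{equation}
 |M-M_0|+|Q-Q_0|\le C\sigma+o(1).
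 \label{eq:sigmacontrol}
\end{equation}
There is thus a fixed $\lambda>0$ such that, for early enough $v_0$, every event
with $\sigma\le2\lambda$ is good. Let $\chi(\sigma)$ be smooth and nonincreasing,
with $\chi=1$ for $\sigma\le\lambda$ and $\chi=0$ for $\sigma\ge2\lambda$.

On the horizon $\sigma$ is nondecreasing, so $\chi$ is supported on an initial
portion made of good events. There, using $M-U=r(1-\cF)/2$ and $\cF\ge0$,
\begin{equation}
 \cJ[X]=\left[\frac{r(1-\cF)}2\right]+\int\partial_rU\,\dd r\le C\Delta+o(1).
 \label{eq:horflux}
\end{equation}

\emph{Step 3: an integrated estimate.}
Since $H=(\cF+\epsilon)Z-P$, we have
$\av{HZ}\av{P^2}-\av{HP}\av{PZ}=(\cF+\epsilon)\cD$. Equation~\eqref{eq:dsigma}
therefore gives
\begin{align}
 \dv[\chi BP]={}&\chi\dv[BP]
 +\chi'B\left[(\cF+\epsilon)\cD+\vartheta\av{P^2}\right]\nonumber\\
 &+\chi'B\av{PZ}\,\emp\int_{r_H}^r\Sigma_+\ep\dd r' .
\end{align}
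The second term is nonpositive. In the third term,
$|\av{PZ}|\le\av{XZ}\le\partial_r\sigma$. Multiply that term by $\ep$, integrate
over $r$, and exchange the order of integration. As $B$ is decreasing, the result
is at most
\begin{equation}
 \int_{r_H}^{r_2}\Sigma_+\ep\left[\int_{r'}^{r_2}B\,(-\partial_r\chi)\,\dd r\right]\dd r'
 \le\int_{r_H}^{r_2}\chi B\,\Sigma_+\ep\dd r' .
\end{equation}
This is the term provided for in Eq.~\eqref{eq:coercive}, with the same weight
$\chi$. Now apply Eq.~\eqref{eq:stokes} to $f=\chi BP$, with $\rho=r_2$ and
$v_1\to\infty$. The outer flux vanishes, and the terms at constant $v$ are $o(1)$
by (iii). The horizon term is controlled by Eq.~\eqref{eq:horflux}, because
$|P|\le X$. We obtain
\begin{equation}
 \iint\chi B\av{X^2+\mu^2}\ep\dd v\,\dd r\le C\Delta+o(1).
 \label{eq:integrated}
\end{equation}

\emph{Step 4: removal of the cutoff.}
Fix $r\in[r_s,r_1]$. Until $\sigma(v,r)$ first reaches $\lambda$, we have $\chi=1$ at
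all smaller radii, and $|HP|\le CX^2$ at $r$ because $\cF\ge c$. Integrate
$\partial_v\sigma$ over this period. Equations~\eqref{eq:source} and
\eqref{eq:integrated}, with $B\ge c$ on $r\le r_1$, give
\begin{equation}
 \min\Bigl\{\lambda,\sup_v\sigma(v,r)\Bigr\}
 \le C\int\chi\av{X^2}\ep\dd v+C\Delta+o(1).
\end{equation}
The left side is nondecreasing in $r$. Averaging over $[r_s,r_1]$ and using
Eq.~\eqref{eq:integrated} again yields
\begin{equation}
 \min\Bigl\{\lambda,\sup_v\sigma(v,r_s)\Bigr\}\le C\Delta+o(1).
\end{equation}
If $C\Delta_1<\lambda$, it follows that $\sigma\le C\Delta+o(1)<\lambda$ throughout
$r\le r_s$. Letting $v_0\to-\infty$ in Eqs.~\eqref{eq:sigmacontrol} and
\eqref{eq:horflux} proves Eq.~\eqref{eq:control}.

\subsection{Energy and area inequalities}

Let $\Delta\le\Delta_1$. By Eq.~\eqref{eq:control}, $|\delta|$, $|e-e_0|$, and
$|a-a_0|$ are at most $C\Delta$ on $r\le r_s$. The form $\cS$ is uniformly positive
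there, so it absorbs the cross terms in $\cR$:
\begin{equation}
 w\,\cS(\tilde X,\tilde y)+\cR\ge-C\Delta\,\frac{P^2}{w}.
\end{equation}
Equations~\eqref{eq:bP} and \eqref{eq:ref} also give
$(bwP)^{\textstyle\cdot}\le-cP^2/w$. Taking $\tau$ to be a sufficiently large fixed
multiple of $\Delta$, we conclude from Eqs.~\eqref{eq:square} and
\eqref{eq:transfer} that
\begin{equation}
 \dv[W_\tau]\le0,\qquad W_\tau=W+\tau bwP .
\end{equation}
Apply Eq.~\eqref{eq:stokes} to $W_\tau$ with $\rho=r_s$, over all $v$. The factor
$1/w$ is integrable at $r_s$, and the terms at constant $v$ vanish by (iii).

On the horizon, $\Gamma\ge w$ and $X\ge|P|$ imply
$W_\tau\ge-C\tau X+b\cF_0y$. The first term has flux $O(\Delta^2)$. So does the
second, because $\cF_0(r_H)=O(\Delta)$, $r_H$ is monotonic, and
\begin{equation}
 \kappa\cJ[b\cF_0y]=\bigl[b\cF_0(Q-Q_0)\bigr]-\int(Q-Q_0)(b\cF_0)'\dd r .
\end{equation}
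Thus $\cJ[W_\tau]\ge-C\Delta^2$. At $r_s$ we have $W_\tau=bN_0(X+N_0y)$. By
Eq.~\eqref{eq:field}, its total outward flux is exactly
\begin{equation}
 bN_0\left[G-U(r_s,Q_0)+U(r_s,Q_0-\delta)+\frac{N_0\delta}{\kappa}\right].
\end{equation}
The two fluxes have a nonpositive sum. Expanding $U$ in $\delta$ gives
\begin{equation}
 G\le Y(r_s)\,\delta+C\Delta^2 .
 \label{eq:energy}
\end{equation}

The final horizon condition is
\begin{equation}
 G=U(r_f,Q_0)-U(r_f,Q_0-\delta)-\tfrac12r_f\cF_0(r_f).
 \label{eq:final}
\end{equation}
For small $\delta$ and $\Delta$ it reads
$G=\Phi_+\delta-r_+g_+\Delta+O(\delta^2+\Delta^2)$. Inserting this in
Eq.~\eqref{eq:energy}, we find
\begin{equation}
 [\Phi_+-Y(r_s)]\,\delta\le r_+g_+\Delta+C\Delta^2 .
\end{equation}
Given $k<k_*$, choose $r_s$ close to $r_*$ and then $\Delta_0\le\Delta_1$ small.
Every process with $\Delta\le\Delta_0$ then has $\Delta\ge k\delta$. This proves
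Eq.~\eqref{eq:main1}.

Finally, $\cF_0\ge c(r-r_+)$ on $[r_+,R]$. For bounded $\delta>0$,
Eq.~\eqref{eq:final} therefore gives $G\le C\delta-c\Delta$ with no restriction on
$\Delta$. Any process with $G\ge Y_*\delta$ thus has $\Delta\le C\delta$, and for small
$\delta$ it obeys $G\le Y(r_s)\delta+C\delta^2$. Letting $\delta\to0$ and then
$r_s\to r_*$ proves the upper bound in Eq.~\eqref{eq:main2}.

\section{Construction of nearly optimal processes}\label{sec:sharp}

Assume (S). The matter enters the field equations through the six moments
\begin{equation}
 \mathbf m=\av{(Z^2,\,ZV,\,V^2,\,yZ,\,yV,\,\ell^2)} .
\end{equation}
As the particle states range over $Z,V\ge0$, $ZV\ge y^2+\ell^2$, these moments fill
a fixed convex cone $\mathcal C$.

\subsection{Steady flow}

A \emph{steady flow} is a smooth function $\mathbf m(r)\in\mathcal C$ on
$[r_+-h,R]$, with $h>0$ small, that obeys the time-independent balance laws for
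$y$, $X$, and $Z$ in the initial background. Its current $\av{qP}$ and power
$\av{EP}$ are constant. Outside the horizon the remaining law is
$\av{P^2}'=\av{\dot P}$. An orbit weighted by $1/|P|$ solves these equations away
from its turning points.

Choose $r_d$ slightly above $r_*$. By (S), there is a closed interval
$I\subset(r_*,r_d)$ on which the particle state
$(P,\mu,m,y)=(0,1,\alpha,\alpha)$ has $\dot P=\varphi(r)>0$ for some fixed $\alpha$.
Let $\mathbf m_{\rm t}$ be its moments. We use two further flows.
\begin{itemize}
\item $\mathbf m_{\rm in}$, defined for $r<r_d$, consists of particles with $q=-1$
and $m=1/\kappa$ released from rest at $r_d$.
\item $\mathbf m_{\rm out}$, defined outside the horizon, consists of the same
particles falling radially with a large energy $E$, together with outgoing radial
photons of energy $E+Y(r_d)$.
\end{itemize}
Both have current $1$ and power $Y(r_d)$. For large $E$ we have
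$\av{P^2}_{\rm out}>\av{P^2}_{\rm in}$ on $I$. Let $\theta$ rise smoothly from $0$
to $1$ across $I$. Then
\begin{equation}
 \mathbf m=(1-\theta)\mathbf m_{\rm in}+\theta\,\mathbf m_{\rm out}
 +\frac{\theta'}{\varphi}\left(\av{P^2}_{\rm out}-\av{P^2}_{\rm in}\right)
 \mathbf m_{\rm t}
\end{equation}
is a steady flow. Its last term carries no current or power, and supplies the
force required by the change of $\theta$.

We next move this flow into the interior of $\mathcal C$. At each radius, the
ingoing states whose orbits cross all of $[r_+-h,R]$ without turning contain an
open set. The six monomials in $\mathbf m$ are linearly independent on that set.
By compactness, finitely many such orbits have moments that span $\mathbb R^6$ at
every radius. Their sum lies in the interior of $\mathcal C$. Adding a small
multiple of it and rescaling, we obtain an interior steady flow with current $1$
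and power $\bar Y$ as close to $Y_*$ as desired.

\subsection{Self-gravitating solution}

Let $\Theta(u)=(1+\tanh u)/2$, evaluated at $u=\delta\,v$ in units with $r_+=1$. With
brackets referring to the steady flow, set
\begin{align}
 Q&=Q_0-\delta\,\Theta+\delta^2\Theta'\int_{r_+}^r\av{qZ}\dd r',\nonumber\\
 M&=M_0-\bar Y\delta\,\Theta+\delta^2\Theta'\int_{r_+}^r\av{EZ}\dd r',
 \label{eq:solution}\\
 \psi&=\delta^2\Theta'\int_{r_+}^r\av{Z^2}\frac{\dd r'}{r'} .\nonumber
\end{align}
Equations~\eqref{eq:field} and \eqref{eq:divZ} determine the six moments for which
these fields are an exact solution. No division by $\cF$ is needed, since
$2XZ=\cF Z^2+ZV$, $4XP=\cF^2Z^2-V^2$, and $2P=\cF Z-V$. Because $|\Theta''|$ and
$|\Theta'''|$ are bounded by multiples of $\Theta'$, these moments equal
\begin{equation}
 \delta^2\Theta'\,[\mathbf m(r)+O(\delta)]
\end{equation}
uniformly in $v$ and $r$. They lie in $\mathcal C$ for small $\delta$, so the matter has
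the form \eqref{eq:matter}.

It remains to locate the horizon. On the strip $|r-r_+|\le h$, the function
$\ep\cF/2$ has radial derivative at least $c$ and has opposite signs at the two
edges. Hence exactly one outgoing ray stays in the strip for all $v$, and it tends
to the initial and final horizon radii. Along this ray,
\begin{equation}
 \frac{\dd\cF}{\dd v}=\ep\left(g\cF-\frac{\av{XV}}r\right)
 \le\ep\cF\left(g-\frac{\av{ZV}}{2r}\right),
\end{equation}
where the brackets now refer to the exact solution. A negative value of $\cF$
would grow exponentially in magnitude, which is impossible. Thus $\cF\ge0$ on the
ray. It is positive farther out, by monotonicity within the strip and by
closeness to $\cF_0$ beyond it.

Equation~\eqref{eq:solution} is therefore a process with $G=\bar Y\delta$, for every
sufficiently small $\delta$. This completes the proof of Eq.~\eqref{eq:main2}. By
Eq.~\eqref{eq:final}, $\Delta/\delta\to(\Phi_+-\bar Y)/(r_+g_+)$ for these solutions,
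so $k_*$ cannot be increased.

\section{Results}\label{sec:results}

\subsection{Finite discharge}

For the family \eqref{eq:family} and $0<\delta\le Q_0$, the reversible limit is
\begin{equation}
 G_{\rm rev}=U(r_+,Q_0)-U(r_+,Q_0-\delta).
\end{equation}
The difference $U(r,Q_0)-U(r,Q_0-\delta)$ decreases with $r$.
Equations~\eqref{eq:main1} and \eqref{eq:final} therefore give
\begin{equation}
 G\le G_{\rm rev}-c\min\{\Delta_0,k\delta\}.
 \label{eq:gap}
\end{equation}
The gap is uniform over all processes. In particular, the mass left after
completely discharging an RN hole stays a finite distance above its initial
irreducible mass $r_+/2$.

\subsection{Reissner--Nordstr\"om limit}

Drop the subscript $0$ and put $z=Q/r$. Nonextremality gives $N+z<1$ outside the
horizon. Equation~\eqref{eq:Abar} becomes
\begin{equation}
 2r\cA=\begin{cases}
 N^2+z^2+2\kappa zN-1,&\kappa z\ge2N,\\
 3N^2+(1+\kappa^2/2)z^2-1,&\kappa z\le2N .
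 \end{cases}
\end{equation}
A zero on the first branch requires $\kappa>1$, and there
$r^2\cA'=(\kappa^2-1)z^2>0$. At a zero on the second branch, $N+z<1$ gives
$4N^2+\kappa^2z^2>4Nz$, and hence $2N>z$. It follows that
$4r^2\cA'=12N^2+(\kappa^2-4)z^2>0$. The zero is therefore unique, and (S) holds.
Circular orbits in this geometry were studied in Ref.~\cite{Pugliese}.

On the first branch $\kappa QN=M-Q^2/r$ at $r_*$, so that
$(\kappa^2-1)Q^2N^2=M^2-Q^2$. This branch applies when
$(\kappa^2+2)Q\ge\sqrt{5\kappa^2+4}\,M$, and gives
\begin{equation}
 Y_*=\frac{M-(1+n_\kappa)\sqrt{M^2-Q^2}}{Q},\qquad
 k_*=n_\kappa\frac{r_+}{Q},\qquad
 n_\kappa=\frac{\kappa^2+1}{\kappa\sqrt{\kappa^2-1}}-1 .
 \label{eq:RN}
\end{equation}
To first order in a discharge, the quantity $r_+Q^{n_\kappa}$ cannot decrease. The
area theorem is recovered as $\kappa\to\infty$, where $n_\kappa\simeq3/(2\kappa^2)$.
For smaller $Q$, Eq.~\eqref{eq:Y} is evaluated at
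\begin{equation}
 r_*=\tfrac12\left[3M+\sqrt{9M^2-(8+\kappa^2)Q^2}\right].
\end{equation}
As an example of Eq.~\eqref{eq:RN}, $Q=4M/5$ and $\kappa=3$ give
$Y_*=\frac54(1-1/\sqrt2)\simeq0.366$, compared with $\Phi_+=1/2$.

\subsection{Comparison with the horizon envelope}

Reference~\cite{PGZ} divides $G$ and $\delta$ by the incident energy to form the
efficiency $\eta_{\rm ext}$ and the ratio $\chi_2$. Its envelope is
$\eta_{\rm ext}\le\chi_2\Phi_+$. With the same metric and Coulomb potential,
Eq.~\eqref{eq:probe} replaces this by
\begin{equation}
 \eta_{\rm ext}\le\chi_2\left[\Phi(r_*)-\frac{\sqrt{\cF(r_*)}}{\kappa}\right]
\end{equation}
for any number of collisions and decays. Referring the potential to the
cosmological horizon shifts both sides equally.

The flat benchmark of Ref.~\cite{PGZ} has $M=1$, $Q=0.7$, $C_2=1$, $C_6=2/3$,
$A_8=0$, and $\chi_2=1$. Its captured fragment has $|q|/m=10$, so we take
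$\kappa=10$. Between $r_+\simeq1.70$ and $r=1.72$, the maximum in Eq.~\eqref{eq:A}
occurs at $\alpha=1$, and $r^2e_0N_0<0.67<r^2g_0$. Hence $r_*>1.72$ and
\begin{equation}
 \eta_{\rm ext}\le Y(1.72)<0.398,
\end{equation}
whereas the envelope is about $0.412$. No network of such particles arriving from
outside can approach that envelope.

\section{Domain of validity and physical interpretation}\label{sec:validity}

The origin of the bound is that particles transmit pressure but not tension.
Inside $r_*$ the background force cannot support any of them. Matter there can be
slowed only by sending momentum, and therefore energy, into the hole. The best
available strategy is to release negative charge from rest at $r_*$. Ropes, whose
limitations are of a different kind \cite{Brown}, violate Eq.~\eqref{eq:matter}.
Coherent charged fields and thin shells held together by internal forces are also
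outside the model.

Four limitations should be kept in mind. First, the results with backreaction
assume spherical symmetry of the total stress tensor, although individual
particles may carry any angular momentum. Second, for the metrics of
Ref.~\cite{PGZ} they concern the Einstein theory defined by Eq.~\eqref{eq:family}.
We make no claim about a dynamical $f(R,T)$ theory in which the particles also
enter the trace $T$. Third, sharpness holds within the class \eqref{eq:matter},
with matter supplied and collected at $R$. A specified set of cross sections may
give a smaller yield. Fourth, $\Delta_0$ has not been optimized, and the constants
are not uniform near extremality. Equation~\eqref{eq:gap} proves a gap for finite
$\delta$, but the exact optimum at finite $\delta$ remains open.

\section{Conclusions}\label{sec:conclusions}

For particles of bounded specific charge, the scale of electric energy extraction
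is set by the innermost circular orbit. The horizon potential overestimates it.
This remains true under the full spherical field equations with arbitrarily large
amounts of matter, because horizon growth controls the geometry inside that orbit.
Every discharge obeys the strengthened area inequality \eqref{eq:main1}, and the
limiting energy gain per unit charge is at most
$\Phi(r_*)-\sqrt{\cF(r_*)}/\kappa$. Under condition (S), explicit self-gravitating
solutions show that neither constant can be improved.

\end{document}
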